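# Potts model: Fisher zeroes beyond the self-dual segment

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fisher zeroes of the square lattice Potts model are expected to fill the segment $-1\le z\le 1$, where $z$ is the duality-invariant modulus. We study the physical endpoint $z=1$ on the self-dual $L\times L$ lattice, for every real $q>4$. At all scales $L^{-2}\ll|z-1|\ll1$ we prove that the zeroes follow the segment, and we compute their density. At scale $L^{-2}$ they leave it: of order $L$ zeroes accumulate at $L^2(z-1)=\tau_0^2/(8\Delta^2)$, where $\tau_0$ is the order–disorder surface tension and $\Delta$ is the jump of the bond density. Hence the finite-lattice conjecture of Chen, Hu and Wu fails on all large lattices of this family.

## 1. Introduction

The complex zeroes of a partition function detect phase transitions [1, 2], and in a self-dual model duality suggests where they should lie. For the $q$-state Potts model on the square lattice, with coupling $K$, set

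$$x=\frac{e^K-1}{\sqrt q}=e^{-h},\qquad z=\frac12\Big(x+\frac1x\Big)=\cosh h. \tag{1}$$

Duality acts as $h\to-h$. In [3], Bertoldi took $z$ as the modulus of the model and identified the locus of Fisher zeroes with $[-1,1]$, the image of the circle $|x|=1$.

That identification rests on earlier work on the circle. Chen, Hu and Wu [4] conjectured that the zeroes with $\operatorname{Re}x>0$ lie on it exactly for finite planar self-dual lattices, and in the thermodynamic limit for free or periodic boundary conditions. Wu et al. [5] proved the circle law at $q=\infty$, and Chang and Shrock [6] found supporting evidence on strips. Kenna [7], building on Lee [8], argued for the circle when $q>4$. Biskup et al. [9] developed a rigorous theory of zeroes for periodic systems with a convergent contour expansion, which for the Potts model requires large $q$.

Billiot, Corset and Fontenas [10] showed that self-duality alone is not enough, by means of a cycle with a multiple edge. As far as we know, the square lattice case has remained open; see [11] for recent numerical work at $q=3$.

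We consider the self-dual lattice of [5], an $L\times L$ square with one extra site joined to two adjacent sides. Let $\Delta$ be the jump of the bond density at the transition, and $\tau_0$ the tension of the order–disorder interface along a lattice axis. Both are defined below, and both are positive and finite. Zeroes are counted with multiplicity.

**Theorem.** *Let $q>4$ be real.*

*(a) Let $\epsilon_L\to0$ and $L\epsilon_L\to\infty$. The counting measure of the zeroes in the variable $h/\epsilon_L$, divided by $L^2\epsilon_L$, converges vaguely to $\Delta/\pi$ times the length measure on the imaginary axis.*

*(b) For every $\eta>0$ there are $c,C>0$ such that, for all large $L$, the number of zeroes in the disc*

$$\Big|L^2(z-1)-\frac{\tau_0^2}{8\Delta^2}\Big|<\eta \tag{2}$$

*lies between $cL$ and $CL$.*

Part (a) establishes the segment near $z=1$, with the density expected from [1, 8], throughout the first order regime. For small $\eta$, the zeroes in (b) have $\operatorname{Re}x>0$ and $|x|\ne1$. They therefore disprove the finite-lattice conjecture on the square lattice, next to the physical transition.

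The boundary forces an interface between two opposite corners. A shift $h=s/L$ bends it, and at $s_*=\tau_0/(2\Delta)$ it starts to run along the walls. We will prove a Wulff formula for its free energy and show that the formula is singular at $s_*$. Balancing a field of order $1/L$ against the boundary, and the Wulff problem confined to a square, go back to Schonmann and Shlosman [12] for the Ising model. The passage from a singularity to zeroes is the principle of Yang and Lee [1].

## 2. Potts model

The graph $G_{M,N}$ has sites $(i,j)$ with $1\le i\le M$ and $1\le j\le N$. To each site we *attach* the edges joining it to $(i-1,j)$ and $(i,j-1)$. All points with $i=0$ or $j=0$ are identified to one extra site. The partition function is

$$Z_{M,N}=\sum_A q^{k(A)}(\sqrt q\,x)^{|A|}, \tag{3}$$

where $A$ is the set of open edges and $k(A)$ the number of clusters.

For real $h$ these weights define the random-cluster measure. We use its standard properties [13]: the Markov property, finite energy, the FKG inequality, monotonicity in $h$ and in the boundary condition, and planar duality. Let $\phi^0$ and $\phi^1$ be the free and wired infinite-volume measures at $h=0$. We need three results, all valid for real $q>4$.

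**(I)** [14, 15]. One has $\phi^0\neq\phi^1$. Under $\phi^0$, an open path from the origin reaches distance $r$ with probability at most $Ce^{-cr}$. The same bound holds for dual-open paths under $\phi^1$. In particular, an edge is open with probability $(1+\Delta)/2$ under $\phi^1$ and $(1-\Delta)/2$ under $\phi^0$, where $\Delta>0$.

**(II)** (Glazman and Manolescu [16]). At $h=0$, every weak limit of measures on domains increasing to $\mathbb Z^2$, with arbitrary boundary conditions, is a convex combination of $\phi^0$ and $\phi^1$.

**(III)** (Dober, Glazman and Ott [17]). Take $h=0$ on $\{-n,\dots,n\}^2$, with wired boundary condition at heights $\le0$ and free boundary condition above. Rescale horizontally by $n$ and vertically by $\sqrt n$. Then the upper and lower envelopes of the interface converge in law to the same nondegenerate Brownian bridge.

It is convenient to put wired and free boundaries on the same footing. Call the squares of the grid $(\frac12\mathbb Z)^2$ *tiles*. Two opposite corners of each tile are midpoints of edges of $\mathbb Z^2$; draw the diagonal joining them.

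Let $P$ be a finite union of tiles, and $E(P)$ the set of edges with midpoint in the interior of $P$. At an interior midpoint, pair the four diagonals so as not to cross the edge if it is open, or the dual edge if it is closed. At a midpoint on a straight side of $P$, join the two diagonals. At corners, leave them unjoined. With $\ell(A)$ the number of closed loops, define

$$\mathcal Z_h(P)=\sum_{A\subset E(P)}q^{\ell(A)/2}\,e^{-h(|A|-|E(P)|/2)}. \tag{4}$$

A side of $P$ is then *wired* if it lies on a line of $\mathbb Z^2$, and *free* if it lies on a line of the dual lattice. A rectangle is called wired or free if all its sides are. The sum (4) is invariant under the symmetries of $\mathbb Z^2$. It is also invariant under translation by $(\frac12,\frac12)$ combined with $h\to-h$, which is duality.

The graph $G_{M,N}$ corresponds to $R_{M,N}=[0,M+\frac12]\times[0,N+\frac12]$. Euler's formula gives $\ell(A)=2k(A)+|A|-MN-2$, so

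$$\mathcal Z_h(R_{M,N})=q^{-1-MN/2}\,x^{-MN}Z_{M,N}. \tag{5}$$

A half-turn of $R_{M,N}$ exchanges wired and free sides. Hence (5) is even in $h$, and is a polynomial in $z$.

The box in (III) corresponds to

$$Q_n=\big([-n-1,n+1]\times[-n-1,0]\big)\cup\big([-n-\tfrac12,n+\tfrac12]\times[0,n+\tfrac12]\big),$$

up to two edges at its concave corners, which affect only bounded factors. For these domains, and for wired or free rectangles, $\mu_P$ denotes the random-cluster measure.

## 3. Cuts

Let $e$ be the edge from $(0,0)$ to $(1,0)$, and condition the $r$ edges to its left on the same line to be open. Let $b_r^-$ be the conditional probability that $e$ is open under $\phi^1$. Let $b_r^+$ be the same probability under the wired measure on $\Lambda_r=[-r,r]^2$ at $h=0$. By monotonicity, $b_r^-$ increases, $b_r^+$ decreases, and $b_r^-\le b_r^+$.

By (I) and FKG, under the conditioned $\phi^1$ an open circuit in $\Lambda_r$ surrounds $e$, except with probability $Ce^{-cr}$. Conditioning on the outermost such circuit gives $b_r^-\ge(1-Ce^{-cr})b_r^+$. Thus, for some constant $\gamma$,

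$$b_r^\pm=e^{2\gamma}\big(1+O(e^{-cr})\big). \tag{6}$$

The $\phi^1$-probability that a given segment of $d$ edges is open is therefore

$$p_d=\prod_{r<d}b_r^-\ge c\,e^{2\gamma d}. \tag{7}$$

Let $f$ be the limit of $\log\mathcal Z_0(P)/|P|$ over large rectangles, which does not depend on their shape or boundary condition [13]. Here $|P|$ is the area, and $|\partial P|$ will be the perimeter. Define

$$F_h(P)=\log\mathcal Z_h(P)-f|P|-\gamma|\partial P|.$$

For $|h|\le1$, adding or removing $t$ tiles changes $F_h$ by $O(t)$, since each tile affects boundedly many edges and loops.

From now on $n$ is a large scale, and all rectangles have sides between $n^{1/3}$ and $O(n)$. Unless otherwise stated, $h=s/n$ with $s\ge0$ fixed.

A *cut* $S$ is a union of boundedly many wired and free segments, of total length $|S|=O(n)$, in which wired and free segments do not cross. We also write $S$ for the event that the cut is *frozen*: its wired segments are open and its free segments are dual-open. Loops cannot cross a frozen segment. If $S$ divides $P$ into pieces $P_i$, their perimeters add up to $|\partial P|+2|S|$. Hence

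$$\log\mu_P(S)=2\gamma|S|+\sum_iF_h(P_i)-F_h(P)+O(1). \tag{8}$$

The error comes from the boundedly many corners and from the factor $e^{O(h|S|)}$ carried by the frozen edges.

We next bound the left side. Take $r=\lceil C_0\log n\rceil$ with $C_0$ large. For every cut used below, all but $O(r)$ of its edges are *regular*: the box of radius $r$ around the edge lies in $P$ and meets $S$ only in one straight segment crossing the box.

Freeze the edges one at a time along each segment. By comparison of boundary conditions, and duality for free segments, each regular edge has conditional probability at most $e^{Chr^2}b_r^+$. This remains true after conditioning on any event $B$ determined by edges outside these boxes. By (6),

$$\log\mu_P(S\mid B)\le2\gamma|S|+O(r+ne^{-cr}+hnr^2)=2\gamma|S|+O(\log^2n). \tag{9}$$

Combining (8) and (9), we obtain

$$F_h(P)\ge\sum_iF_h(P_i)-O(\log^2n). \tag{10}$$

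At $h=0$, cut a wired $2a\times2b$ rectangle $P$ into four $a\times b$ rectangles $P'$. Since $\mu_P$ dominates $\phi^1$, FKG and (7) give $\log\mu_P(S)\ge2\gamma|S|-C$. Thus $F_0(P)=4F_0(P')+O(\log^2n)$. Under repeated doubling, $F_0$ divided by the area tends to zero. Summing the errors and using duality, we find

$$F_0(P)=O(\log^2n)\qquad\text{for wired or free rectangles}. \tag{11}$$

We now restore $h$, using

$$\partial_hF_h(P)=-\sum_{e\in E(P)}\big(\mu_P(e\text{ open})-\tfrac12\big).$$

Away from the boundary, each probability lies between its free and wired values in a box of radius $r$. These tend to $(1\mp\Delta)/2$ as $h\to0$ and then $r\to\infty$. There are two edges per unit area. So for our rectangles, and for any real $h\to0$,

$$|F_h(P)-F_0(P)|\le\Delta|h||P|+o(|h|n^2). \tag{12}$$

For $h=s/n\ge0$, we claim that there is $\delta>0$ such that

$$\begin{aligned}
F_h(P)&=\Delta h|P|+o(n)&&\text{for free }P,\\
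F_h(P)&\ge-\Delta h|P|-o(n)&&\text{for wired }P,\\
F_h(P)&=-\Delta h|P|+o(n)&&\text{for wired }P\text{ with sides}\le\delta/h.
\end{aligned} \tag{13}$$

The first two lines follow from (11) and (12), since for free $P$ and $h\ge0$ each edge has probability at most $(1-\Delta)/2$.

For the third, let $w_r(h)$ be the probability that $e$ is open under the wired measure on $\Lambda_r$. On $\Lambda_{2r}$, the density of the wired measure with respect to its value at $h=0$ is at most $e^{Chr^2}$. By (I), an open circuit in $\Lambda_r$ thus surrounds $e$, except with probability $Ce^{Chr^2-cr}$. For small $\delta$ and $hr\le\delta$, this gives

$$w_{2r}(h)\ge w_r(h)-Ce^{-cr/2}.$$

Iterate from a fixed $r_0$ until the radius exceeds $\delta/h$. Every edge of $P$ is then open with probability at least $w_{r_0}(h)-Ce^{-cr_0/2}$. This tends to $(1+\Delta)/2$ as $h\to0$ and then $r_0\to\infty$. Integrating in $h$ proves the claim.

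## 4. The surface tension

Set

$$\xi(M,N)=F_0(R_{M,N}),\qquad\Theta_h(M,N)=F_h(R_{M,N})-\Delta hMN.$$

Removing the tiles along the two free sides gives a wired rectangle, so $\xi(M,N)=O(M+N)$. By (12),

$$\xi(M,N)-2\Delta hMN-o(n)\le\Theta_h(M,N)\le\xi(M,N)+o(n). \tag{14}$$

Cut a wired $M_1\times N_2$ rectangle from the lower left corner of $R_{M_1+M_2,N_1+N_2}$, and a free $M_2\times N_1$ rectangle from its upper right corner. What remains consists of translates of $R_{M_1,N_1}$ and $R_{M_2,N_2}$, overlapping in one tile. By (10) and (13),

$$\Theta_h(M_1+M_2,N_1+N_2)\ge\Theta_h(M_1,N_1)+\Theta_h(M_2,N_2)-2\Delta hM_1N_2-o(n). \tag{15}$$

At $h=0$ the error is $O(\log^2n)$. Therefore $\tau(v)=-\lim_j2^{-j}\xi(2^jv)$ exists for every $v$ with positive integer coordinates, and

$$\xi(v)\le-\tau(v)+O(\log^2n). \tag{16}$$

The function $\tau$ is subadditive, with $\tau(2v)=2\tau(v)$ and $|\tau(v)|\le C|v|$. It is thus midpoint convex and locally bounded on the dyadic points. It extends to a convex function on the open quadrant, homogeneous of degree one.

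Suppose that $v_n/n\to v$ in the open quadrant, and fix a small $\epsilon$. Write $v_n=2^ju+u'$, with $\epsilon n<2^j\le2\epsilon n$ and both coordinates of $u'$ in $[2^j,2^{j+1})$. Then $u$ ranges over a finite set, and (15) gives $\xi(v_n)\ge-\tau(2^ju)-C\epsilon n-o(n)$. Together with (16), this shows that

$$\xi(v_n)/n\to-\tau(v). \tag{17}$$

By symmetry $\tau(a,b)=\tau(b,a)$. By convexity and boundedness, $\tau_0=\lim_{b\downarrow0}\tau(1,b)$ exists, and $\tau$ extends continuously to the closed quadrant. We will now prove that

$$\tau(a,b)\ge\tau_0\max(a,b),\qquad\tau_0>0,\qquad\tau(1,b)=\tau_0+o(b)\ \text{ as }b\downarrow0. \tag{18}$$

*First property.* The vertical lines at $M+\frac12$ and $2M+1$ cut $R_{3M+1,N}$ into three copies of $R_{M,N}$, the middle one reflected. By (10) and (17), $\tau(3a,b)\le3\tau(a,b)$, that is, $\tau(a,b/3)\le\tau(a,b)$. Iterating gives $\tau_0a\le\tau(a,b)$, and symmetry gives $\tau_0b\le\tau(a,b)$.

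*Second property.* Take $h=0$ and the free square $P=[-n-\frac12,n+\frac12]^2$. Let $S$ consist of the two axes, which cut $P$ into four copies of $R_{n,n}$. Let $B$ be the event that the square of side $n/2$ concentric with $R_{n,n}$ contains an open path of diameter at least $n/3$.

That square always contains an open or a dual-open path of this diameter. The half-turn of $R_{n,n}$ exchanges the two possibilities, so $\mu_P(B\mid S)\ge\frac12$. By (I) and (9),

$$\mu_P(S)\le2\mu_P(B)\,\mu_P(S\mid B)\le e^{-cn+2\gamma|S|+O(\log^2n)}.$$

Now (8) and (11) give $4\xi(n,n)\le-cn+O(\log^2n)$. Hence $2\tau_0\ge\tau(1,1)>0$.

*Third property.* Put $H_n=F_0(Q_n)$. For $n^{1/3}\le N\le n/2$, cut $Q_n$ along the horizontal lines at heights $-N$ and $N+\frac12$. The outer pieces are a wired and a free rectangle. The middle piece differs from a translate of $R_{2n,2N}$ by $O(N)$ tiles. Thus

$$H_n\ge\xi(2n,2N)-CN. \tag{19}$$

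For an upper bound, fix an integer $T\ge0$ and put $w=\lfloor\sqrt n\rfloor$. Let $S$ consist of the horizontal lines at heights $-w$ and $(T+1)w+\frac12$, together with the part of the vertical axis between them.

By (III), with probability bounded below as $n\to\infty$, the interface stays within vertical distance $\sqrt n/2$ of the graph of $t\mapsto T\sqrt n\,(1-|t|/n)$. On this event the free line lies above the interface. The wired line, and the vertical segment up to height $(T-1)w$, lie below it.

Given the interface, the two sides are independent. The lower side dominates $\phi^1$ and the upper side is dominated by $\phi^0$. Apply (7), its dual and FKG to these segments, and finite energy to the remaining $2w$ edges. We get

$$\log\mu_{Q_n}(S)\ge2\gamma|S|-Cw-O_T(1).$$

Each of the two middle pieces differs from a copy of $R_{n,(T+2)w}$ by $O(w)$ tiles, all below height zero. By (8) and (11),

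$$H_n\le2\xi\big(n,(T+2)w\big)+C\sqrt n\qquad(n\ge n_0(T)), \tag{20}$$

where $C$ does not depend on $T$.

Use (20) at size $2n$ with $T=0$, and then (19) with $N=\lfloor\sqrt{2n}\rfloor$. This gives $H_{2n}\le2H_n+C\sqrt n$. On the other hand, (19) with $N=\lfloor\epsilon n\rfloor$ and $\epsilon\downarrow0$ gives $\liminf H_n/n\ge-2\tau_0$. Summing the doubling inequality, we find

$$H_n\ge-2\tau_0n-C\sqrt n. \tag{21}$$

Let $\sigma\ge0$ be the right derivative of $\tau(1,b)$ at $b=0$. By (20), (16) and convexity,

$$H_n\le-2\tau_0n-2\sigma Tw+C\sqrt n.$$

Comparison with (21) gives $\sigma\le C/T$ for every $T\ge1$. So $\sigma=0$, which completes the proof of (18). We have also shown that $-H_n/(2n)\to\tau_0$, so $\tau_0$ is the tension of a horizontal interface.

## 5. The variational formula

The main step is a converse to (15). Let $M,N\le n$, and suppose that $m$, $M-m$ and $N$ are all of order $n$. Fix an integer $k\ge\max(2,2s/\delta)$, and put $y_i=\lfloor iN/k\rfloor$. We claim that

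$$\Theta_h(M,N)\le\max_{0\le i<k}\Big[\Theta_h(m,N-y_i)+\Theta_h(M-m,y_{i+1})-2\Delta hmy_i\Big]+\frac{Cn}{k}+o(n), \tag{22}$$

with $C$ independent of $k$. To prove it we construct a cut whose probability nearly attains the bound (9).

Write $\mu$ for the measure on $G_{M,N}$. For $y<N$, let $O_{m,y}$ be the event that all edges attached to sites in $[1,m]\times[1,y]$ are open. Let $B$ be an increasing event that does not depend on the edges attached to the first column, and let $B'$ be its translate by $(-1,0)$.

Opening the first column leaves a translate of $G_{M-1,N}$, while closing the last column leaves $G_{M-1,N}$ itself. If $\nu$ is the measure on that graph, FKG gives

$$\mu(B\mid O_{m,y})\le\nu(B'\mid O_{m-1,y})\le\nu(B'\mid O_{m,y})\le\mu(B'\mid O_{m,y}). \tag{23}$$

The same argument applies to rows. Thus, under $\mu_i=\mu(\,\cdot\mid O_{m,y_i})$, increasing events become more likely when moved left or down. Decreasing events become more likely when moved right or up.

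Fix an integer $d$. For $i\le k-2$, the point $u_i=(m,y_{i+1})$ is at distance of order $n$ from the boundary and from the conditioned edges. For large $n$, on the box of radius $2d$ around $u_i$, we have

$$\mu_i\ge\tfrac13\phi^1\qquad\text{or}\qquad\mu_i\ge\tfrac13\phi^0 \tag{24}$$

as an inequality between measures.

Indeed, on a much larger fixed box, $\mu_i$ is a mixture over boundary conditions, and the effect of $h$ vanishes as $n\to\infty$. By (II) and compactness, its restriction to the small box is then arbitrarily close to a convex combination of $\phi^0$ and $\phi^1$. One of the two coefficients is at least $\frac12$, and both measures give positive weight to every configuration of the small box. This proves (24).

Let $i$ be the first index for which the first alternative fails, with $i=k-1$ if it never does. For $j<i$, let $S_j$ consist of the wired segments

$$[0,m]\times\{y_{j+1}\},\qquad\{\lfloor tm/k\rfloor\}\times[y_j,y_{j+1}],\quad 1\le t\le k.$$

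Cover these by $|S_j|/d+O(k)$ segments of length $d$. Each is obtained by moving left or down one of the two segments of length $d$ that end at $u_j$ from the left and from below. By (23), (24) and FKG,

$$\mu_j(S_j)\ge(p_d/3)^{|S_j|/d+O(k)}.$$

If $i<k-1$, let $S_i$ consist of the two free segments running from $u_i+(\frac12,\frac12)$ to the top and to the right side. The second alternative in (24), applied to decreasing events, gives the same bound for $\mu_i(S_i)$.

Freezing $S_0,\dots,S_{j-1}$ has the same effect on the remaining edges as conditioning on $O_{m,y_j}$. Hence these bounds multiply. By (7), the whole cut $S$ satisfies

$$\log\mu(S)\ge2\gamma|S|-Ckn/d-O_{k,d}(1).$$

The cut produces the following pieces:

- wired rectangles with sides at most $\delta/h$ and total area $my_i$;
- a free rectangle of area $(M-m)(N-y_{i+1})$, absent if $i=k-1$;
- the union of translates of $R_{m,N-y_i}$ and $R_{M-m,y_{i+1}}$, which overlap in $O(n/k)$ tiles.

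Removing the overlap separates the last two rectangles at a cost $O(n/k)$. Insert (13) into (8), and let $d\to\infty$ after $n\to\infty$. This proves (22).

We can now compute the free energy. A *path* $\Gamma$ will be a polygonal line with steps $(a_j,-b_j)$, where $a_j,b_j\ge0$. Put $\tau(\Gamma)=\sum_j\tau(a_j,b_j)$, and let $|\Gamma|$ be the area under $\Gamma$. Define

$$\mathcal E(\lambda)=\inf\{\tau(\Gamma)+\lambda|\Gamma|:\ \Gamma\text{ goes from }(0,1)\text{ to }(1,0)\}.$$

We will show that

$$\lim_{n\to\infty}\frac1n\Theta_{s/n}(n,n)=-\mathcal E(\lambda),\qquad\lambda=2\Delta s. \tag{25}$$

For a path with all $a_j,b_j>0$, iterate (15) and use (14) and (17). The lower limit in (25) is at least

$$-\tau(\Gamma)-\lambda\sum_{i\le j}a_ib_j.$$

Subdividing the steps leaves $\tau(\Gamma)$ unchanged and makes the last sum tend to $|\Gamma|$. Paths with horizontal or vertical steps follow by continuity. This gives the lower bound.

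Conversely, fix $l$ and apply (22) $l-1$ times, always to the right-hand rectangle and with $m=\lfloor n/l\rfloor$. For fixed $k$ and $l$, all sides remain of order $n$. We obtain $l$ rectangles of widths $n/l+O(l)$ and heights $b_jn$, where $1\le\sum_jb_j\le1+l/k+o(1)$. By (14) and (16),

$$\frac1n\Theta_{s/n}(n,n)\le-\sum_j\tau(1/l,b_j)-\frac\lambda l\sum_{i<j}b_j+\frac{C_l}{k}+o(1).$$

Normalize the $b_j$ to have sum one. By continuity of $\tau$, this changes the right side by an amount that vanishes as $k\to\infty$. The path with steps $(1/l,-b_j)$ then has area $l^{-1}\sum_{i<j}b_j+1/(2l)$. Letting $k\to\infty$ and then $l\to\infty$ proves (25).

In terms of the partition function, we have shown that for $s\ge0$

$$\psi(s):=\lim_{L\to\infty}\frac1L\log\frac{\mathcal Z_{s/L}(R_{L,L})}{\mathcal Z_0(R_{L,L})}=\Delta s+\tau(1,1)-\mathcal E(2\Delta s). \tag{26}$$

## 6. Fisher zeroes

We first locate a singularity of $\psi$. Define

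$$g(t)=\inf\{\tau(\Gamma)+|\Gamma|-2\tau_0t:\ \Gamma\text{ goes from }(0,t)\text{ to }(t,0)\}.$$

By scaling, $\mathcal E(\lambda)=2\tau_0+g(\lambda)/\lambda$. Extending a path along the two axes leaves the functional unchanged, so $g$ is nonincreasing. We claim that

$$g(t)=g(\tau_0)\ \text{ for }t\ge\tau_0,\qquad g(t)>g(\tau_0)\ \text{ for }t<\tau_0. \tag{27}$$

Suppose that $t>\tau_0$, and let $(\tau_0,b)$ be a point of $\Gamma$. Lower the part before this point by $b$, and precede it by a vertical step of length $b$. Replace the part after this point by a segment of the horizontal axis.

The vertical step costs $\tau_0b$, while the area decreases by at least $\tau_0b$. By the first property in (18), the replacement does not increase the tension. So the functional does not increase. Repeating the operation with the coordinates exchanged gives a path that follows the axes outside $[0,\tau_0]^2$. Hence $g(t)=g(\tau_0)$.

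Suppose instead that $t<\tau_0$. Take $\epsilon>0$ and $0<b<1$, and put $t'=t+\epsilon/b$. Raise $\Gamma$ by $\epsilon$, join its end to $(t',0)$ by a step of slope $-b$, and join $(0,t')$ vertically to its start. The functional changes by

$$\epsilon\Big[t-\tau_0+\frac{\tau(1,b)-\tau_0}{b}+\frac{\epsilon}{2b}\Big].$$

By the third property in (18), this is negative if we choose first $b$ and then $\epsilon$ small. The choice does not depend on $\Gamma$. Thus $g(t)>g(t')\ge g(\tau_0)$, proving (27).

By (26) and (27), with $s_*=\tau_0/(2\Delta)$,

$$\psi(s)=\Delta s+\tau(1,1)-2\tau_0-\frac{g(\tau_0)}{2\Delta s}\qquad(s\ge s_*), \tag{28}$$

whereas $\psi(s)$ is strictly smaller than this expression for $0<s<s_*$. Therefore $\psi$ is not real analytic at $s_*$.

We now prove part (b). For complex $s$, set

$$U_L(s)=\frac1L\log\left|\frac{\mathcal Z_{s/L}(R_{L,L})}{\mathcal Z_0(R_{L,L})}\right|.$$

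Positivity of the coefficients in (4) gives $U_L(s)\le U_L(\operatorname{Re}s)\le|\operatorname{Re}s|$. On the real axis, $U_L$ is even, convex and nonnegative, so it converges locally uniformly to $\psi(|s|)$. Since $U_L(0)=0$, Jensen's formula shows that every fixed disc contains $O(L)$ zeroes.

Let $D$ be any disc centred at $s_*$, and suppose that along a subsequence it contains $o(L)$ zeroes. Let $B_L$ be the Blaschke product for $D$ with these zeroes. The function $U_L-L^{-1}\log|B_L|$ is harmonic in $D$. It is uniformly bounded above, by the maximum principle, and nonnegative at $s_*$. By Harnack's inequality, a further subsequence converges locally uniformly to a harmonic function.

The logarithm of the modulus of a single Blaschke factor has uniformly bounded $L^1$ norm on the real diameter of $D$. So $L^{-1}\log|B_L|\to0$ in that norm, and the harmonic limit equals $\psi$ on the real axis near $s_*$. This contradicts the singularity at $s_*$.

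Hence $D$ contains at least $cL$ zeroes for all large $L$. Finally,

$$L^2(z-1)=L^2\big(\cosh(s/L)-1\big)\to s^2/2$$

locally uniformly, and the map is injective near $s_*$. Since $s_*^2/2=\tau_0^2/(8\Delta^2)$, part (b) follows.

For part (a), consider the subharmonic functions

$$V_L(s)=\frac{U_L(L\epsilon_Ls)}{L\epsilon_L}.$$

By (12), $V_L(s)\le\Delta|\operatorname{Re}s|+o(1)$ locally uniformly. For real $s>0$ and any fixed $T>0$, convexity gives $\liminf V_L(s)\ge s\psi(T)/T$. By (28), $\psi(T)/T\to\Delta$ as $T\to\infty$. So $V_L(s)\to\Delta|s|$ on the real axis.

By the compactness theorem for subharmonic functions [18, Theorem 4.1.9], every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $V$, with $V\ge\limsup V_L$ everywhere. Then $V\le\Delta|\operatorname{Re}s|$, with equality on the real axis. The maximum principle in the right and left half planes forces

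$$V(s)=\Delta|\operatorname{Re}s|.$$

The normalized counting measure in (a) is $(2\pi)^{-1}\nabla^2V_L$. It therefore converges to $(2\pi)^{-1}\nabla^2V$, which is $\Delta/\pi$ times length on the imaginary axis. This completes the proof.

## 7. Conclusions

For every $q>4$, the segment describes the Fisher zeroes of the self-dual square at all scales $L^{-2}\ll|z-1|\ll1$, and this range cannot be extended down to scale $L^{-2}$. There, of order $L$ of the $L^2$ zeroes gather beyond the endpoint, at

$$z=1+\frac{\tau_0^2/(8\Delta^2)+o(1)}{L^2}.$$

They mark the temperatures at which the order–disorder interface starts to follow the walls. At $q=\infty$ the tension $\tau_0$ is infinite, which is consistent with the exact circle law of [5].

The proof gives no estimate of the size $L$ at which these zeroes first appear. It does not cover $q\le4$ or the cylindrical self-dual lattices. It also leaves open the thermodynamic-limit part of the conjecture at a fixed distance from $z=1$.
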